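\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\frakU}{\mathfrak U}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hb}{{\bar h}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
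\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\title{Faithful realizability of tropical curves by a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheung, Fantini, Park, and Ulirsch proved that a smooth, non-superabundant, 3-colorable tropical curve is the totally faithful tropicalization of an algebraic curve with a semistable model embedded in a toric scheme. We give a short and direct proof of their theorem. Projective lines are glued by equations $xy=q$, and the parameters $q$ are found together with the map to the torus as the fixed point of one explicit contraction. On each chart the map is a monomial times a unit, from which the embedding and the faithfulness can be read off. The proof uses no logarithmic geometry, deformation theory, moduli spaces, or uniformization.
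\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix a lattice $N$ of rank $n$ with dual lattice $M$, and let $T=\Spec K[M]$ be the corresponding torus over a non-archimedean field $K$. Taking valuations of the characters $\chi^m$ defines a map $\trop\colon T^{\an}\to N_\R$ on the Berkovich analytification of $T$. The image of a curve in $T$ under this map is its \emph{tropicalization}. It is a balanced weighted graph with edges of rational slope, and it is metrized by lattice length. The \emph{realizability} problem asks which balanced graphs, or \emph{tropical curves}, occur in this way. Background can be found in \cite{Gub13,MS15}.

\subsection{}\label{sub_skeleton} Let $K$ be discretely valued, with valuation ring $R$ and residue field $\C$. Let $\calC$ be a semistable $R$-model of a smooth complete curve $C$, and let $V\subseteq C(K)$ be a finite set of points with distinct smooth reductions. These data determine a metric graph $\Sigma_{\calC,V}\subseteq C^{\an}$, the \emph{skeleton}; see \cite[Section 4.3]{Ber90} and \cite{BPR13}. Its vertices are the points reducing to the generic points of the special fiber, and its edges are of two kinds.

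The points reducing to a node with completed local ring $R[[x,y]]/(xy-q)$ form an annulus $0<\val x<\val q$. This annulus contains one open edge, which joins the vertices of the two branches and is parametrized isometrically by $\val x\in(0,\val q)$. The points with the same reduction as a point of $V$ form a disc, with a coordinate $x$ vanishing at that point. This disc contains one infinite edge, parametrized isometrically by $\val x\in(0,\infty)$. Omitting the infinite edges gives the skeleton $\Sigma_\calC$.

\subsection{} Suppose that $C$ lies in a toric variety with dense torus $T$. Following \cite{CFPU16}, the tropicalization is called \emph{totally faithful} with respect to $\Sigma_{\calC,V}$ if $\trop$ maps $\Sigma_{\calC,V}\cap T^{\an}$ homeomorphically and isometrically onto $\Trop(C\cap T)$. The purpose of this note is to give an elementary proof of the main theorem of Cheung, Fantini, Park, and Ulirsch. Its hypotheses are recalled in Definitions \ref{def_curve} and \ref{def_abundancy}.

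\begin{thm}[{\cite[Theorem 1.1]{CFPU16}}]\label{thm_one}
Suppose that $\Gamma\subseteq N_\R$ is a smooth and non-superabundant tropical curve with rational edge lengths. Then, for some $K=\C((t^{1/\ell}))$ with valuation ring $R$, one can find
\begin{itemize}
\item a toric $R$-scheme $\frakX$ with big torus $T$,
\item a smooth, complete, connected $K$-curve $C$,
\item a semistable model $\calC$ of $C$ with a closed immersion $\calC\hookrightarrow\frakX$, and
\item a finite set $V\subseteq C(K)$,
\end{itemize}
for which $\Trop(C\cap T)=\Gamma$ and the tropicalization is totally faithful with respect to $\Sigma_{\calC,V}$.
\end{thm}

In \cite{CFPU16} the curve $\Gamma$ is also assumed to be \emph{3-colorable}. We do not use this condition, which in fact follows from the other two (Remark \ref{rem_color}). As in \cite{CFPU16}, the combinatorial embedding theorem of \cite{CDMY16} gives the following consequence.

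\begin{thm}[{\cite[Theorem 1.2]{CFPU16}}]\label{thm_two}
Let $G$ be a finite connected metric graph with rational edge lengths and maximal valence $d$, and put $n=\max\{3,d-1\}$. Then there are a tropical curve $\Gamma\subseteq\R^n$ and data as in Theorem \ref{thm_one} with $\Sigma_\calC$ isometric to $G$.
\end{thm}

\subsection{} The proof of Theorem \ref{thm_one} has three steps.
\begin{enumerate}[label=(\Roman*)]
\item In Section \ref{sec_curve} we take a projective line for each vertex of $\Gamma$ and join these lines by an equation $xy=q_e$ for each bounded edge $e$. This gives a formal curve for any choice of the $q_e$.
\item\label{step_two} In Section \ref{sec_fixed} we choose the $q_e$ and correct the obvious maps from the lines to $T$ so that they agree. Both are done by the recursion \eqref{eq_ab}--\eqref{eq_F}, which converges because the $q_e$ have positive valuation.
\item In Sections \ref{sec_embedding} and \ref{sec_proofs} we read off from the resulting formula that the map is a closed immersion into a toric scheme and that its tropicalization is totally faithful.
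\end{enumerate}

The proof in \cite{CFPU16} first builds an embedded special fiber. It then lifts this fiber by log smooth deformation theory, compares the obstructions with the abundancy map, and concludes by tropical compactification theory and a faithfulness criterion of \cite{BPR16}. Step \ref{step_two} replaces the first three of these arguments, and formula \eqref{eq_trop} replaces the last. Beyond basic facts about toric varieties, tropicalizations, and models of curves, we quote only Grothendieck's existence theorem, which is used in the same way in \cite{CFPU16}.

\subsection{} Realizability goes back to Mikhalkin \cite{Mik05}, who treated plane curves and introduced superabundance. Deformation-theoretic proofs in higher dimension are due to Nishinou and Siebert \cite{NS06} in genus zero, and to Nishinou \cite{Nis09} and Tyomkin \cite{Tyo12} in higher genus; see \cite{MR20,CK26} for later developments. Speyer \cite{Spe05,Spe14} lifts tropical curves by non-archimedean uniformization, and Lang \cite{Lan20} by degenerating differentials on Riemann surfaces. More recently, Lam, Ng, and Ranganathan \cite{LNR24} reproved the realizability of non-superabundant maps by means of admissible covers and the lifting of tropical intersections.

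Our argument is closest in spirit to those of Speyer and Lang, who also use non-superabundance to adjust the moduli of a curve until the periods of a map to $T$ become trivial. The gluing in Section \ref{sec_curve} is classical plumbing, and it produces Mumford curves \cite{Mum72,Ich20}. The recursion is a multiplicative analogue of the iterative solution of the jump problem for differentials by Grushevsky, Krichever, and Norton \cite{GKN19} and by Hu and Norton \cite{HN20}. Variants of the homomorphism $\Psi$ in Section \ref{sec_fixed} occur in \cite{NS06,Tyo12}, and the toric scheme is that of \cite{CFPU16}. Our contribution is to solve for the curve and the map in a single contraction, on charts that match those of the toric scheme.

\section{Construction of the formal curve}\label{sec_curve}

\begin{defn}\label{def_curve}
A \emph{tropical curve} is a finite connected one-dimensional polyhedral complex $\Gamma\subseteq N_\R$, with vertices in $N_\Q$, whose edges are weighted segments or rays of rational slope, and which is balanced in the following sense. A \emph{flag at $v$} is a pair $h=(v,e)$ consisting of a vertex $v$ and an edge $e\ni v$. Its \emph{direction} $u_h\in N$ is the primitive vector pointing from $v$ along $e$. Balancing means that the weighted sum of the directions at each vertex is zero.

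The curve is \emph{smooth} if all weights are $1$ and the directions at each vertex can be listed as $u_0,\dots,u_d$, where $d\geq1$, the vectors $u_1,\dots,u_d$ are part of a basis of $N$, and $u_0=-u_1-\dots-u_d$.
\end{defn}

A straight line is regarded as having a bivalent vertex. From now on $\Gamma$ is smooth, $W$ is its set of vertices, and $E$ is its set of bounded edges. Choose $\ell$ with $\ell W\subseteq N$, and put $\pi=t^{1/\ell}$, $R=\C[[\pi]]$, and $K=\C((\pi))$. Multiplying the valuation by $\ell$ dilates tropicalizations and skeletons alike, so we may assume that $\val\pi=1$ and $W\subseteq N$. The two flags of an edge $e\in E$ are always written $h=(v,e)$ and $\hb=(w,e)$. If $l_e\in\Z_{>0}$ is the length of $e$, then
\[
u_\hb=-u_h\qquad\text{and}\qquad w=v+l_eu_h .
\]
For a ring $A$ we put $T(A)=\Hom(M,A^\times)\cong(A^\times)^n$. Given $a\in A^\times$ and $u\in N$, we write $a^u\in T(A)$ for the point $m\mapsto a^{\langle m,u\rangle}$.

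For each vertex $v$ take a copy of $\PP^1_\C$ with coordinate $z$, and choose distinct points $p_h\in\C$ indexed by the flags at $v$. Let $U_v=\Spec B_v$ be the complement of these points in $\PP^1_\C$, and let $U_h=U_v\cup\{p_h\}=\Spec B_h$. By partial fractions, the $\C$-algebra $B_h$ is generated by the functions
\begin{equation}\label{eq_generators}
x_{hk}=\frac{z-p_h}{z-p_k}=1+\frac{p_k-p_h}{z-p_k},
\end{equation}
where $k$ runs over the other flags at $v$. Choose one of these functions and call it $x_h$. Then $B_h$ is the localization of $\C[x_h]$ at a polynomial with nonzero constant term, and $B_v=B_h[x_h^{-1}]$. The only pole of $x_k^{-1}$ is $p_k$, so
\begin{equation}\label{eq_inclusion}
\C[x_k^{-1}]\subseteq B_h\qquad\text{for distinct flags $h,k$ at $v$.}
\end{equation}
Put
\[
\varphi_v=\prod_{h\text{ at }v}(z-p_h)^{u_h}\in T(B_v)\qquad\text{and}\qquad \varphi_h=x_h^{-u_h}\varphi_v\in T(B_h).
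\]
Here $\varphi_v$ has no zero or pole at $z=\infty$ because $\Gamma$ is balanced.

Let $A_v=B_v[[\pi]]$ and $A_h=B_h[[\pi]]$. An element $g\in A_h$ has a Taylor expansion in $x=x_h$, which we denote by $g(x)\in R[[x]]$. Suppose we are given a nonzero $q_e\in\pi R$ for each $e\in E$. Define
\[
A_e=\begin{cases}
(B_h\otimes_\C B_\hb)[[\pi]]\big/(x_hx_\hb-q_e)&\text{if $e$ is bounded, with flags $h,\hb$,}\\
A_h&\text{if $e$ is unbounded, with flag $h$.}
\end{cases}
\]
Neither $\pi$ nor $x_h$ is a zero divisor in $A_e$. In the bounded case this holds because $x_hx_\hb$ is a nonzero element of the domain $B_h\otimes B_\hb$ and $x_h$ divides $q_e$ in $A_e$. In that case $\Spec(A_e/\pi)$ is the union of $U_h$ and $U_\hb$, with $p_h$ and $p_\hb$ identified to a node.

\begin{lem}\label{lem_restriction}
For each flag $h=(v,e)$, the open subset of $\Spf A_e$ on which $x_h$ is invertible is $\Spf A_v$. The restriction $A_e\to A_v$ extends the inclusion $A_h\subseteq A_v$. If $e$ is bounded, it sends $g\in A_\hb$ to $g(q_e/x_h)$.
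\end{lem}

\begin{proof}
Only the bounded case needs an argument. Work modulo a power of $\pi$ and invert $x_h$. The relation becomes $x_\hb=q_e/x_h$, and this element is nilpotent. A polynomial in $x_\hb$ with nonzero constant term is therefore already invertible. Eliminating $x_\hb$ thus removes the factor $B_\hb$ and gives the stated substitution.
\end{proof}

Glue the charts $\Spf A_e$ along the open subsets $\Spf A_v$. Since the two such subsets in the chart of a bounded edge are disjoint, there is no compatibility to check. We obtain a flat formal $R$-scheme $\frakC$. Its special fiber $C_0$ is the complete connected nodal curve formed from our projective lines by identifying $p_h$ with $p_\hb$ for every $e\in E$. For any flag $h=(v,e)$ we denote the image of $p_h$ in $C_0$ by $p_e$.

\section{The abundancy map and the gluing equations}\label{sec_fixed}

Orient each $e\in E$, say from $v$ to $w$. We use the formulation of superabundance given in \cite{Kat12,CFPU16}.

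\begin{defn}\label{def_abundancy}
The curve $\Gamma$ is \emph{non-superabundant} if the following \emph{abundancy map} is onto:
\[
\R^E\longrightarrow\Hom\big(\HH_1(\Gamma),N_\R\big),\qquad
(\lambda_e)\longmapsto\Big(\sum\gamma_e[e]\mapsto\sum\lambda_e\gamma_e\,l_eu_h\Big).
\]
\end{defn}

We assume this from now on. We are free to multiply each $q_e$ by a unit $a_e$ and to translate each $\varphi_v$ by a point $b_v\in T(R)$. The effect of these choices across the edges is recorded by the homomorphism of tori
\[
\Psi\colon\G_m^E\times T^W\longrightarrow T^E,\qquad \Psi(a,b)_e=a_e^{u_h}\,b_v\,b_w^{-1}.
\]

\begin{lem}\label{lem_section}
There is a map of sets $s\colon T(R)^E\to(R^\times)^E\times T(R)^W$ that is right inverse to $\Psi$ and preserves congruences modulo $\pi^j$ for every $j$.
\end{lem}

\begin{proof}
On real cocharacter spaces, $\Psi$ induces the map
\begin{equation}\label{eq_linear}
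\R^E\oplus N_\R^W\longrightarrow N_\R^E,\qquad(\lambda,y)\longmapsto(\lambda_eu_h+y_v-y_w)_e .
\end{equation}
The quotient of $N_\R^E$ by the image of $N_\R^W$ is $\Hom(\HH_1(\Gamma),N_\R)$. The map from $\R^E$ to this quotient is the abundancy map, up to rescaling each $\lambda_e$ by $l_e$. Hence \eqref{eq_linear} is surjective. By the Smith normal form, invertible monomial changes of coordinates bring $\Psi$ into the shape
\[
(y_1,\dots,y_{r'})\longmapsto(y_1^{d_1},\dots,y_r^{d_r}),\qquad r\leq r',\quad d_i\geq1 .
\]
Such changes preserve congruences, so it suffices to extract $d$-th roots of units in a way that preserves congruences. Fix a $d$-th root $c^{1/d}$ of each $c\in\C^\times$. Then send $c(1+\eta)$, where $\eta\in\pi R$, to $c^{1/d}\sum_i\binom{1/d}{i}\eta^i$.
\end{proof}

\begin{ex}
Suppose that $\Gamma$ has only one bounded edge. On the chart $x_hx_\hb=q_e$, the map $x_h^{u_h}\varphi_h\varphi_\hb$ reduces to a translate of $\varphi_v$ on one line and, after division by $q_e^{u_h}$, to a translate of $\varphi_w$ on the other. So nothing needs to be solved. In general the factor $\varphi_\hb(q_e/x_h)$ perturbs the map on the line of $v$, and this perturbation must be passed on across the other edges at $v$. The recursion below does this.
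\end{ex}

\begin{prop}\label{prop_fixed}
There are units $a_e\in R^\times$ such that, for $q_e=a_e\pi^{l_e}$, one can find $f_v\in T(A_v)$ for every vertex $v$ and $\varepsilon_h\in T(A_e)$ for every flag $h=(v,e)$ with the following properties:
\begin{enumerate}
\item\label{item_reduction} modulo $\pi$, the point $f_v$ is a translate of $\varphi_v$ by an element of $T(\C)$;
\item\label{item_vertex} $f_v=x_h^{u_h}\varepsilon_h$ in $T(A_v)$;
\item\label{item_edge} $\varepsilon_\hb=a_e^{u_h}\varepsilon_h$ if $e$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
We define a self-map $F$ of the set $\prod_hT(A_h)$, the product being over all flags. Given an element $g=(g_h)$, use Lemma \ref{lem_section} to put
\begin{equation}\label{eq_ab}
(a,b)=s\Big(\big(g_\hb(0)/g_h(0)\big)_{e\in E}\Big),\qquad q_e=a_e\pi^{l_e}.
\end{equation}
For each flag $h=(v,e)$ put
\begin{equation}\label{eq_c}
c_h=\frac{g_\hb(q_e/x_h)}{g_\hb(0)}\quad\text{if $e$ is bounded,}\qquad c_h=1\quad\text{otherwise.}
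\end{equation}
The coordinates of $c_h$ lie in $1+\pi\,\C[x_h^{-1}][[\pi]]$. By \eqref{eq_inclusion} we may therefore define
\begin{equation}\label{eq_F}
F(g)_h=\varphi_h\prod_{k\text{ at }v,\ k\neq h}c_k\ \in T(A_h).
\end{equation}

Let $j\geq0$. The class of $g$ modulo $\pi^j$ determines $a_e$ modulo $\pi^j$. Since $l_e\geq1$, it determines $q_e$ modulo $\pi^{j+1}$. For bounded $e$, each coordinate of $c_h$ has the form
\[
1+\sum_{i\geq1}\alpha_i\,q_e^i\,x_h^{-i},
\]
where the $\alpha_i\in R$ are also determined modulo $\pi^j$. As $\pi$ divides $q_e$, it follows that $c_h$, and hence $F(g)$, is determined modulo $\pi^{j+1}$. Thus $F$ is a contraction for the $\pi$-adic metric. The set $\prod_hT(A_h)$ is nonempty and complete, so $F$ has a fixed point $g$.

With $a,b,q,c$ attached to this fixed point, set
\[
f_v=b_v\,\varphi_v\prod_{k\text{ at }v}c_k,\qquad
\varepsilon_h=\begin{cases}b_v\,g_h\,g_\hb/g_\hb(0)&\text{if $e$ is bounded,}\\ b_v\,g_h&\text{otherwise.}\end{cases}
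\]
Property \ref{item_reduction} holds because $c_k\equiv1$ modulo $\pi$. By Lemma \ref{lem_restriction} the restriction of $\varepsilon_h$ to $A_v$ is $b_vg_hc_h$, so \ref{item_vertex} is the equation $g_h=F(g)_h$. Finally, \eqref{eq_ab} gives
\[
\frac{\varepsilon_\hb}{\varepsilon_h}=\frac{b_w}{b_v}\cdot\frac{g_\hb(0)}{g_h(0)}=\frac{b_w}{b_v}\,\Psi(a,b)_e=a_e^{u_h}.
\]
This proves \ref{item_edge}, which is symmetric in $h$ and $\hb$.
\end{proof}

\section{The embedding into the toric scheme}\label{sec_embedding}

Consider the closed cones over $P\times\{1\}$ in $N_\R\times\R_{\geq0}$, where $P$ runs over the vertices and edges of $\Gamma$. Two distinct such cones meet in the cone over a common vertex, in a common ray at height zero, or in the origin. Together with their faces they therefore form a fan. The associated complex toric variety maps to $\Spec\C[\pi]$, and we let $\frakX$ be its base change to $R$. This is a separated toric $R$-scheme of finite type with big torus $T$; see \cite[Section 3]{NS06} or \cite[Section 7]{Gub13}.

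Explicitly, $\frakX$ is covered by the charts $\frakU_P=\Spec R[P]$, where $R[P]\subseteq K[M]$ is spanned over $R$ by the monomials $\pi^j\chi^m$ with $j+\langle m,\cdot\rangle\geq0$ on $P$. Its special fiber is the disjoint union of torus orbits $O_P$, and $\frakU_P$ contains $O_Q$ exactly when $Q\subseteq P$.

\begin{prop}\label{prop_embedding}
Let $\frakC$ be the formal curve with the parameters $q_e$ of Proposition \ref{prop_fixed}. There is a closed immersion of $\frakC$ into the $\pi$-adic completion of $\frakX$ which, for each flag $h=(v,e)$, maps $\Spf A_e$ to $\frakU_e$ by
\begin{equation}\label{eq_map}
\pi^j\chi^m\longmapsto\pi^{j+\langle m,v\rangle}\,x_h^{\langle m,u_h\rangle}\,\chi^m(\varepsilon_h).
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{eq_map} is evaluation at the point $\pi^vx_h^{u_h}\varepsilon_h$ of $T(A_e[1/(\pi x_h)])$. If $e$ is bounded, both flags give the same point of $T(A_e[1/\pi])$, since property \ref{item_edge} yields
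\[
\pi^w\,x_\hb^{u_\hb}\,\varepsilon_\hb=\pi^{v+l_eu_h}\,(x_h/q_e)^{u_h}\,a_e^{u_h}\varepsilon_h=\pi^v\,x_h^{u_h}\,\varepsilon_h .
\]
Given a monomial $\pi^j\chi^m\in R[e]$, we may thus take $v$ to be a vertex at which $\langle m,\cdot\rangle$ attains its minimum on $e$. Then both exponents on the right of \eqref{eq_map} are nonnegative. Hence \eqref{eq_map} defines a homomorphism $R[e]\to A_e$. By \ref{item_vertex}, the corresponding morphism restricts on $\Spf A_v$ to the morphism into $\frakU_v$ given by $\pi^vf_v$, which does not depend on $e$. So these morphisms glue to a morphism $f\colon\frakC\to\frakX$.

By Nakayama's lemma, it suffices to prove that $f$ is a closed immersion modulo $\pi$. Let $h=(v,e)$ and $k$ be distinct flags at $v$. Since $\Gamma$ is smooth, some $m\in M$ takes the value $1$ on $u_h$, the value $-1$ on $u_k$, and the value $0$ on the other directions at $v$. The monomial
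\[
\mu_{hk}=\pi^{-\langle m,v\rangle}\chi^m\in R[e]
\]
pulls back to $x_h$ times a unit. Modulo $\pi$ it therefore vanishes at $p_e$, and on all of $U_\hb$ if $e$ is bounded. By \ref{item_reduction} and \ref{item_vertex}, its restriction to $U_h$ is a nonzero constant multiple of $\chi^m(\varphi_v)=x_{hk}$. The $x_{hk}$ generate $B_h$ and vanish at $p_h$, so every function on $U_h$ vanishing at $p_h$ is a polynomial in them without constant term. The same applies to $\hb$ if $e$ is bounded. It follows that $R[e]\to A_e/\pi$ is surjective.

It remains to check that $f^{-1}(\frakU_e)=\Spf A_e$. We know that $f(U_v)\subseteq O_v$. The point $f(p_e)$ lies in $\frakU_e$. It does not lie in $\frakU_v$ for any $v\in e$, because $\mu_{hk}$ is a unit on $\frakU_v$ and vanishes at $p_e$. So $f(p_e)\in O_e$ for every edge $e$. The preimage of $\frakU_e$ therefore consists of $p_e$ and the $U_v$ with $v\in e$, as required.
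\end{proof}

\section{Proofs of Theorems \ref{thm_one} and \ref{thm_two}}\label{sec_proofs}

We use Grothendieck's existence theorem in the following form \cite[Corollaire 5.1.8]{EGA}. If $\frakX$ is a separated $R$-scheme of finite type, then every closed formal subscheme of its $\pi$-adic completion that has proper special fiber is the completion of a closed subscheme of $\frakX$ that is proper over $R$.

\begin{proof}[Proof of Theorem \ref{thm_one}]
By Proposition \ref{prop_embedding}, the formal curve $\frakC$ is the completion of a closed subscheme $\calC\subseteq\frakX$ that is proper over $R$. The completed local ring of $\calC$ at a closed point is $R[[x]]$ or $R[[x_h,x_\hb]]/(x_hx_\hb-q_e)$, with $q_e\neq0$. Hence $\calC$ is flat over $R$ and smooth away from the nodes of $C_0$. So it is a semistable model of its generic fiber $C$, which is smooth and complete. The curve $C$ is connected because $C_0$ is connected and reduced.

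For each unbounded edge $e$, with flag $h$, the quotient $A_e/(x_h)=R$ defines a $K$-point of $C$ reducing to $p_e$. Let $V$ be the set of these points. They lie outside $T$, since a monomial $\mu_{hk}$ vanishes at each of them.

Let $\xi$ be any other point of $C^{\an}$. As $\calC$ is proper, $\xi$ reduces to a point of some chart $\Spf A_e$. The elements of $A_e$ then have nonnegative valuation at $\xi$, and its units have valuation zero. For a flag $h=(v,e)$, the number $\val x_h(\xi)$ lies in $[0,l_e]$ if $e$ is bounded, because $x_hx_\hb=q_e$. It lies in $[0,\infty)$ otherwise, because $\xi\notin V$. So \eqref{eq_map} shows that $\xi\in T^{\an}$ and
\begin{equation}\label{eq_trop}
\trop(\xi)=v+\val x_h(\xi)\cdot u_h\ \in e .
\end{equation}
In particular $\Trop(C\cap T)\subseteq\Gamma$.

By Section \ref{sub_skeleton}, the graph $\Sigma_{\calC,V}\cap T^{\an}$ has one vertex for each vertex of $\Gamma$ and one edge for each edge of $\Gamma$, with the same incidences. The function $\val x_h$ identifies the closed edge belonging to $e$ isometrically with $[0,l_e]$ or $[0,\infty)$. Since $u_h$ is primitive, \eqref{eq_trop} says that $\trop$ maps this edge isometrically onto $e$. Therefore $\trop$ is an isomorphism of metric graphs from $\Sigma_{\calC,V}\cap T^{\an}$ onto $\Gamma$. This proves both $\Trop(C\cap T)=\Gamma$ and total faithfulness.

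The weights agree as well. As $\calC$ is flat, the initial degeneration of $C\cap T$ at $v$ is the special fiber of $\calC\cap\frakU_v$, that is, $U_v$ embedded by a translate of $\varphi_v$. In a basis as in Definition \ref{def_curve} we have $\varphi_v=(x_{10},\dots,x_{d0},1,\dots,1)$, so by \eqref{eq_generators} this curve is cut out by linear equations. The initial degenerations of $C\cap T$ along the edges at $v$ are initial degenerations of this line. They are therefore also linear, and have multiplicity one \cite[Sections 2.4 and 3.4]{MS15}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
We repeat the deduction of \cite[Section 5]{CFPU16}. The construction of \cite[Theorem 1.1 and Remark 2.8]{CDMY16} gives a smooth tropical curve $\Gamma\subseteq\R^n$ with rational vertices, obtained by attaching rays to a subdivision of $G$, such that the directions of the pieces of each edge of $G$ span $\R^n$. Choose a spanning tree of $G$. Each remaining edge lies on exactly one cycle of the associated basis of $\HH_1(\Gamma)$. By varying $\lambda$ on the pieces of that edge, we obtain any prescribed value on that cycle and zero on the others. So $\Gamma$ is non-superabundant. The proof of Theorem \ref{thm_one} identifies $\Sigma_\calC$ with the bounded part of $\Gamma$, which is isometric to $G$.
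\end{proof}

\begin{rem}\label{rem_color}
In \cite{CFPU16}, the curve $\Gamma$ is called 3-colorable if its vertices can be ordered so that each has at most two earlier neighbors. This holds as soon as every nonempty bounded subgraph $(W',E')$ has a vertex of valence at most two, and that is always so for smooth non-superabundant curves. Indeed, \eqref{eq_linear} induces a surjection $N_\R^{W'}\to\bigoplus_{e\in E'}N_\R/\R u_h$ that kills the constants. Hence $(n-1)|E'|<n|W'|$, and for $n\geq3$ the average valence of the subgraph is less than three. For $n\leq2$ the vertices of $\Gamma$ have valence at most three. By balancing, a vertex of $W'$ maximizing a generic linear form has an edge outside $E'$.
\end{rem}

\begin{rem}
Characteristic zero was used only to extract roots in Lemma \ref{lem_section}. Since $\binom{1/d}{i}\in\Z[1/d]$, the proof remains valid when $\C$ is replaced by an algebraically closed field whose characteristic divides none of the integers $d_i$ in that lemma. Compare the final remark of \cite{CFPU16}.
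\end{rem}

\end{document}
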